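\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\TDE}{\textnormal{\textsc{TopDownError}}}
\newcommand{\BTD}{\textnormal{\textsc{BuildTopDownDT}}}
\newcommand{\BRD}{\textnormal{\textsc{BuildRatioDT}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gain}{gain}
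\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Optimal guarantees for decision tree induction:\\ depth, dependent features, and the gain ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a tree the top-down decision tree heuristics must grow in order to come within $\eps$ of the best size-$s$ tree for a monotone target. Blanc, Lange, and Tan showed that size $s^{\tilde O((\log s)/\eps^2)}$ suffices if the features are independent and the competing tree is balanced. We show that against trees of any depth $d$, size
\[
\exp\Big(O\Big(\frac{d\log s}{\eps^2\log(2d/\log s)}\Big)\Big)
\]
suffices under every distribution that satisfies the FKG condition, and we prove a matching lower bound for all $d$ and all $\eps\ge 1/\poly(s)$. In this range the answer is therefore $s^{\Theta((\log s)/\eps^2)}$ for balanced trees, but $2^{\Theta(s/\eps^2)}$ for general ones. We then show that the {\sl gain ratio} normalization used in C4.5 eliminates the dependence on depth: with it, size $s^{O((\log s)/\eps^2)}$ suffices against every size-$s$ tree, and this is again optimal.
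\end{abstract}

\section{Introduction}

This paper asks for the exact worst-case performance of the {\sl top-down heuristics} for learning decision trees, the family that includes ID3~\cite{Qui86}, CART~\cite{BFOS84}, and C4.5~\cite{Qui93}. Such a heuristic measures how mixed the labels at a leaf are with an {\sl impurity function} $\G$, and repeats two steps:
\begin{enumerate}
\item For each leaf and each query $\Ind[x_i\ge\theta]$, compute the {\sl purity gain}, the amount by which this split would lower the average impurity of the tree.
\item Make the split with the largest gain.
\end{enumerate}
Since it looks at one feature at a time, this rule cannot detect the parity of two bits. Monotone targets are free of that obstruction, and they have become the standard class on which to analyze it.

\paragraph{The guarantee of Blanc, Lange, and Tan.}
For a monotone target and a product distribution over $\R^n$,~\cite{BLT20b} proved that a tree grown to size
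\[
\exp\big(O\big((\log s\cdot\log\log(s/\eps))^2/\eps^2\big)\big)
\]
has error within $\eps$ of the best {\sl balanced} size-$s$ tree, meaning one of depth $O(\log s)$. For uniformly random bits they obtained $s^{O((\log s)/\eps^2)}$ with no balance requirement, as well as a lower bound of $s^{\tilde\Omega(\log s)}$ for constant $\eps$. Three questions remain. What is the correct dependence on $s$ and $\eps$? Is balance needed? And, as~\cite{BLT20b} asked, is independence needed?

\paragraph{Our contributions.}
We address all three.
\begin{enumerate}
\item We prove a guarantee against trees of every depth, for a class of distributions that allows arbitrarily strong positive dependence. For balanced trees it removes the $\log\log$ factors above.
\item We prove matching lower bounds, jointly in the size, the depth, and $\eps$. They show that balance cannot be dropped: even for independent features, the heuristics may need size $2^{\Omega(s)}$.
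\item We show that dividing the purity gain by the entropy of the split, which is Quinlan's {\sl gain ratio}, restores the quasipolynomial bound against all trees.
\end{enumerate}

\begin{theorem}[Main result; informal]\label{thm:informal}
Let $f$ be increasing and let $\D$ be an FKG distribution over $\R^n$, for example a product distribution. Write
\[
\Lambda(s,d):=\frac{d\log s}{\log(2d/\log s)}.
\]
Splitting by purity gain comes within $\eps$ of the best tree of size $s$ and depth $d$ by size $\exp(O(\Lambda(s,d)/\eps^2))$. Splitting by gain ratio comes within $\eps$ of the best tree of size $s$, whatever its depth, by size $s^{O((\log s)/\eps^2)}$. For $\eps\ge1/\poly(s)$, both bounds are optimal up to the constant in the exponent, already for product distributions.
\end{theorem}

\subsection{Formal statements of our results}

Logarithms are base $2$, and $\Ent$ is the binary entropy function. A {\sl query} is a function $\Ind[x_i\ge\theta]$ or $\Ind[x_i>\theta]$; the second kind is a limit of the first and is included for symmetry. The size of a tree is its number of leaves. We allow targets $f:\R^n\to[0,1]$, where $f(x)$ is the probability that $x$ is labeled $1$, so a tree $T$ has error $\err(T):=\E|f-T|$. Let $\opt_{s,d}$ be the infimum of $\err(T)$ over trees of size at most $s$ and depth at most $d$, and let $\opt_s:=\opt_{s,s-1}$. Throughout, $s\ge2$ and $\log s\le d\le s-1$.

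\begin{definition}[Monotone instances]
A function on $\R^n$ is {\sl increasing} if it is non-decreasing in each coordinate. A {\sl box} is a product of intervals. A distribution $\D$ is {\sl FKG} if $\Cov(\phi,\psi\mid B)\ge0$ for all bounded measurable increasing $\phi,\psi$ and all boxes $B$ of positive probability. A {\sl monotone instance} is a pair $(f,\D)$ with $f$ measurable and increasing and $\D$ FKG.
\end{definition}

\begin{remark}[Examples]
Product distributions are FKG~\cite{Har60}. After negating some coordinates, every instance considered in~\cite{BLT20b} is therefore a monotone instance. More generally, $\D$ is FKG if its density $\mu$ with respect to some product measure satisfies $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$~\cite{FKG71,KR80}. This covers ferromagnetic Ising models at all temperatures, and Gaussians whose inverse covariance is nonpositive off the diagonal. Some hypothesis on $\D$ is necessary: the points $(x,-x)$ with $x\in\{\pm1\}^n$ form an antichain, so every function on them, parity included, extends to an increasing one.
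\end{remark}

\begin{definition}[Impurity functions]
An {\sl impurity function} is a continuous concave $\G:[0,1]\to[0,1]$ with $\G(p)=\G(1-p)$, $\G(0)=0$, and $\G(\frac12)=1$. For $\kappa>0$, it is {\sl $\kappa$-strongly concave} if $\G(p)+2\kappa p^2$ is concave. (This is equivalent to the definition in~\cite{BLT20b}, and forces $\kappa\le2$.) It is {\sl smooth} if it is twice continuously differentiable on $(0,1)$.
\end{definition}

Entropy, the Gini function $4p(1-p)$, and the function $2\sqrt{p(1-p)}$ of~\cite{KM99} are all smooth and strongly concave. For a query $h$, put
\[
\gain(h):=\G(\E f)-\E\,\G(\E[f\mid h]).
\]
We write $\Pr[v]$ for the probability of reaching a node $v$. A subscript $v$ on a quantity such as $\gain$ means that it is computed under $\D$ conditioned on reaching $v$. Figure~\ref{fig:alg} defines the two heuristics that we study. As in~\cite{BLT20b}, they have access to exact expectations. All of our bounds hold however ties are broken.

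\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\linewidth}
\smallskip
$\BTD_{\G,\D}(f,t)$: Start with a single leaf. While the size is less than $t$, consider all leaves $\ell$ and queries $h$ with $q:=\Pr[h=1\mid\ell]\in(0,1)$, and make the split that maximizes
\[\Pr[\ell]\cdot\gain_\ell(h).\]
Stop early if there is no such split. Finally, label each leaf $\ell$ with $\Ind[\E[f\mid\ell]\ge\frac12]$.

\medskip
$\BRD_{\G,\D}(f,t)$: Set $\alpha:=2^{-\sqrt{\log t}}$. Proceed as above, but consider only splits with $q\in[\alpha,1-\alpha]$, and maximize
\[\Pr[\ell]\cdot\gain_\ell(h)/\Ent(q).\]
\end{minipage}}
\caption{Splitting by purity gain, as in~\cite{BLT20b}, and splitting by gain ratio.}
\label{fig:alg}
\end{figure}

\paragraph{The guarantee for purity gain.}
Let $\TDE(f,t)$ be the error of the tree returned by $\BTD_{\G,\D}(f,t)$.

\begin{theorem}[Upper bound]\label{thm:upper}
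Let $\G$ be $\kappa$-strongly concave and $(f,\D)$ be a monotone instance. For all $s$, $d$, and $t\ge2$,
\[
\TDE(f,t)\le\opt_{s,d}+5\sqrt{\frac{\Lambda(s,d)}{\kappa\ln t}}.
\]
\end{theorem}

Note that $\Lambda(s,d)=\Theta(\log^2s)$ when $d=O(\log s)$, whereas $\Lambda(s,s-1)=\Theta(s)$.

\paragraph{Matching lower bounds.}
The hard instances lie within the setting of~\cite{BLT20b}.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $K\ge1$ and a strongly concave $\G$, which in (b) and (c) is also smooth. There is a $c>0$ such that for all large $s$, each of the following holds for some increasing $\{0,1\}$-valued $f$ and some product distribution over binary features.
\begin{enumerate}
\item[(a)] Given $2^{-\sqrt s}\le\eps\le0.01$: the distribution is uniform, and $\TDE(f,t)>\opt_s+\eps$ whenever $\log t\le c(\log s)^2/\eps^2$.
\item[(b)] Given $d$ and $s^{-K}\le\eps\le0.01$: $\TDE(f,t)>\opt_{s,d}+\eps$ whenever $\log t\le c\,\Lambda(s,d)/\eps^2$.
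\item[(c)] $\opt_s\le0.001$, and $\TDE(f,t)\ge0.49$ whenever $\log t\le cs$.
\end{enumerate}
\end{theorem}

\paragraph{The guarantee for gain ratio.}
Part (c) exploits the low purity gain of features that are decisive but rarely equal to $1$. The gain ratio corrects for this.

\begin{theorem}[No restriction on depth]\label{thm:ratio}
There is a universal constant $C$ with the following property. Let $\G$ be $\kappa$-strongly concave, $(f,\D)$ be a monotone instance, and $\eps\in(0,\frac12)$. If $\log t\ge C(\log s)^2/(\kappa\eps^2)$, then $\BRD_{\G,\D}(f,t)$ returns a tree with error at most $\opt_s+\eps$.
\end{theorem}

The two heuristics coincide on uniform bits, so Theorem~\ref{thm:lower}(a) shows that this is optimal. The cutoff $\alpha$ is our stand-in for the safeguards against nearly trivial splits in C4.5. It does not depend on $s$ or $\eps$.

\paragraph{Very small $\eps$.}
Let $t^\star(s,d,\eps)$ be the least $t$ that guarantees $\TDE(f,t)\le\opt_{s,d}+\eps$ on all monotone instances. We have seen that $\log t^\star=\Theta(\Lambda(s,d)/\eps^2)$ for $1/\poly(s)\le\eps\le0.01$. Some lower limit on $\eps$ is necessary here, because the exponent of $1/\eps$ eventually changes.

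\begin{theorem}[The whole range of $\eps$]\label{thm:small}
Fix a smooth, strongly concave $\G$. For all $s$, all $d\ge2$, and all $\eps\le0.01$,
\[
\Omega\big(\eps^{-(2-1/d)}\big)\le\log t^\star(s,d,\eps)\le O\big(s^2d^2\,\eps^{-(2-1/d)}\big).
\]
Consequently, uniformly over these parameters, $\log t^\star=Q^{1+o(1)}$ as $Q:=\Lambda(s,d)/\eps^{2-1/d}\to\infty$.
\end{theorem}

\paragraph{The realizable setting.}
For monotone functions of uniform bits with $\opt_s=0$ and constant $\eps$, the bounds of~\cite{BLT20a,BLT20b} are $s^{O(\sqrt{\log s})}$ and $s^{\tilde\Omega(\sqrt[4]{\log s})}$. Our lower bound method shows that the former is essentially the truth.

\begin{theorem}[Realizable lower bound]\label{thm:realizable}
There is a $c>0$ such that for all large $s$, some increasing Boolean function $f$ of uniform bits has $\opt_s=0$, and yet $\TDE(f,t)\ge0.2$ for every strongly concave $\G$ and every $t\le s^{c\sqrt{\log s}/\log\log\log s}$.
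\end{theorem}

\subsection{Related work}

Kearns and Mansour~\cite{KM99} introduced the potential argument that turns a lower bound on the purity gain into a bound on the size of the tree. In~\cite{BLT20b} the gain is bounded using the OSSS inequality~\cite{OSSS05,JZ11}, and our proof of Theorem~\ref{thm:upper} keeps this outline. Subsequent work has studied sample complexity~\cite{BGLT20a}, and a higher-order splitting criterion for non-monotone functions of uniform bits~\cite{BGLT20b}. Soltani Moakhar et al.~\cite{MGBH26} analyze splitting by influence for independent bits in the realizable setting, with a bound that is exponential in the product of the depth and the average depth. Klusowski and Tian~\cite{KT24} prove an oracle inequality for CART in which the competitors are additive models.

Blanc, Lange, Malik, and Tan~\cite{BLMT22} state an $s^{O(\log s)}$ bound for learning monotone size-$s$ trees over independent bits under adversarial noise. By Remark~\ref{rem:noise}, a bound of this form cannot hold uniformly over the biases of the bits, even at noise rate $1/\mathrm{polylog}(s)$.

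\paragraph{The OSSS inequality under dependence.}
Duminil-Copin, Raoufi, and Tassion~\cite{DRT19} extended the OSSS inequality to monotonic measures; see~\cite{Hut20} for a two-function form. Our Theorem~\ref{thm:osss} refines their inequality, and is proved by modifying their coupling.

\paragraph{Algorithms that are not greedy.}
For uniform bits, Blanc, Lange, Qiao, and Tan~\cite{BLQT21} find a size-$s$ tree with error $\opt_s+\eps$ in time $\tilde O(n^2)\cdot(s/\eps)^{O(\log((\log s)/\eps))}$, using only random examples when $f$ is monotone. In that setting their algorithm, which searches over many candidate splits at each node, does better than our lower bounds allow for the greedy heuristics. Their result does not cover real-valued or dependent features.

\subsection{Preliminaries}

Let $\sigma(p):=\sqrt{p(1-p)}$, and recall that $4\sigma(p)^2\le\Ent(p)$. For a query $h$ with $q=\Pr[h=1]\in(0,1)$, define
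\[
I(h):=\E[f\mid h=1]-\E[f\mid h=0],\qquad \gamma(h):=\Var(\E[f\mid h])=\sigma(q)^2I(h)^2.
\]
Both are $0$ if $q\in\{0,1\}$. We have $\Cov(f,h)=\sigma(q)^2I(h)$, which is nonnegative on a monotone instance. Put $\gamma^\star:=\sup_h\gamma(h)$. The inputs that reach a node form a box, so {\sl conditioning a monotone instance on a node gives a monotone instance}.

\begin{fact}[Gain and variance]\label{fact:gain}
Let $\G$ be $\kappa$-strongly concave.
\begin{enumerate}
\item[(a)] $\gain(h)\ge2\kappa\,\gamma(h)$.
\item[(b)] If $\G$ is smooth and $\E f$ lies in a compact set $J\subset(0,1)$, then $\gain(h)\le C_{\G,J}\,\gamma(h)$.
\item[(c)] Among queries with $q=\frac12$, the gain is a strictly increasing function of $|I(h)|$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) is Jensen's inequality for $\G(p)+2\kappa p^2$. For (b), we have $\G(b)\ge\G(m)+\G'(m)(b-m)-C_{\G,J}(b-m)^2$ for $m\in J$ and $b\in[0,1]$, by Taylor's theorem when $b$ is near $m$ and by boundedness otherwise. Take $m=\E f$ and $b=\E[f\mid h]$, and average. Part (c) is strict concavity.
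\end{proof}

For an internal node $v$, let $h_v$ be its query and $p_v:=\Pr[h_v=1\mid v]$. Sums over $v$ range over internal nodes of positive probability. In a tree of size $s$ and depth $d$,
\begin{equation}\label{eq:sums}
\sum_v\Pr[v]\le d,\qquad\sum_v\Pr[v]\,\Ent(p_v)\le\log s,\qquad\sum_v\Pr[v]\gain_v(h_v)\le1.
\end{equation}
Indeed, these sums are the expected depth, the entropy of the leaf reached, and the total decrease in impurity.

Let $\ex(T):=\min\{\E f,1-\E f\}-\err(T)$ be the excess error of the best constant over $T$. Since $\err(T)=\E f\,(1-\E T)+(1-\E f)\E T-2\Cov(f,T)$,
\begin{equation}\label{eq:excov}
\ex(T)\le2\Cov(f,T).
\end{equation}
For a tree $T^\circ$ with unlabeled leaves, let $T^\circ_f$ be the result of labeling them as in Figure~\ref{fig:alg}. This labeling is optimal, so further splits never increase $\err(T^\circ_f)$. For any tree $T$,
\begin{equation}\label{eq:decomp}
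\err(T^\circ_f)-\err(T)=\sum_{\text{leaves }\ell\text{ of }T^\circ}\Pr[\ell]\,\ex_\ell(T).
\end{equation}

\section{Arbitrary depth and dependent features: Theorem~\ref{thm:upper}}

All of our upper bounds rest on the following inequality.

\begin{theorem}[An OSSS inequality with conditional variances]\label{thm:osss}
For every monotone instance $(f,\D)$ and every decision tree $T$,
\[
|\Cov(f,T)|\le\sum_v\Pr[v]\cdot\min\{\Var(h_v\mid v),\ \Var(h_v)\}\cdot I(h_v).
\]
Here $I(h_v)$ is computed under $\D$ itself, without conditioning on $v$.
\end{theorem}

\begin{remark}[Comparison with~\cite{DRT19}]
Keeping only $\Var(h_v)$ gives $\sum_v\Pr[v]\Cov(f,h_v)$, which is the form of the bound in~\cite{DRT19,Hut20}. The new term $\Var(h_v\mid v)=\sigma(p_v)^2$ is what lets us charge a query to the entropy of the tree. To obtain it we {\sl rescale} the random seed behind each answer, where~\cite{DRT19} resample it.
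\end{remark}

\subsection{Proof of Theorem~\ref{thm:osss}}

Call an assignment of answers to a set of queries {\sl feasible} if it has positive probability.

\begin{claim}\label{claim:compare}
If $\xi\le\xi'$ are feasible assignments to the same queries and $\phi$ is bounded and increasing, then $\E[\phi\mid\xi]\le\E[\phi\mid\xi']$.
\end{claim}
\begin{proof}
Let $B$ be the box defined by the answers on which $\xi$ and $\xi'$ agree. Within $B$, the event $\xi'$ says that the other answers are all $1$, so it is increasing. Likewise $\xi$ is decreasing. Hence $\E[\phi\mid\xi]\le\E[\phi\mid B]\le\E[\phi\mid\xi']$.
\end{proof}

\begin{claim}\label{claim:average}
Let $h$ be a query with $0<\Pr[h=1]<1$, and let $\xi$ be the answers of a random input to a fixed set of queries. Put $q(\xi):=\Pr[h=1\mid\xi]$ and $\Delta(\xi):=\E[f\mid\xi,h=1]-\E[f\mid\xi,h=0]$, with $\Delta(\xi):=0$ if $q(\xi)\in\{0,1\}$. Then $\Delta\ge0$,
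\[
\E[\Delta(\xi)]\le I(h),\qquad\text{and}\qquad\E\big[\sigma(q(\xi))^2\Delta(\xi)\big]\le\Var(h)\,I(h).
\]
\end{claim}
\begin{proof}
Let $A_1(\xi)$ and $A_0(\xi)$ be $\E[f\mid\xi,h=b]$ for the largest and the smallest $b$, respectively, such that $(\xi,b)$ is feasible. Then $\Delta=A_1-A_0$, which is nonnegative by Claim~\ref{claim:compare}. By the same claim $q(\xi)$ and $\E[f\mid\xi]$ are increasing in $\xi$. So are the two extreme values of $b$, and therefore so are $A_1$ and $A_0$. An increasing function of the feasible assignments extends to an increasing function of all assignments, and hence of the input. The FKG property now gives
\[
\E A_1\le\E[A_1\mid h=1]=\E[f\mid h=1],\qquad \E A_0\ge\E[A_0\mid h=0]=\E[f\mid h=0],
\]
which proves the first inequality. For the second,
\[
\E\big[\sigma(q(\xi))^2\Delta(\xi)\big]=\E\Cov(f,h\mid\xi)=\Cov(f,h)-\Cov\big(\E[f\mid\xi],q(\xi)\big)\le\Cov(f,h).\qedhere
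\]
\end{proof}

Delete the nodes of $T$ that have probability $0$ and contract the queries above them. This changes neither side of Theorem~\ref{thm:osss}, so we may assume that $0<p_v<1$ for all $v$. In particular, no path repeats a query. Let $\omega\in\{0,1\}^M$ be the answers of a random input to the $M$ distinct queries of $T$, and let $F(\omega):=\E[f\mid\omega]$. Then $\Cov(f,T)=\Cov(F,T)$, and $F$ is increasing on feasible assignments.

\paragraph{Sequential sampling.}
Given an ordering $\pi$ of the queries and seeds $u\in(0,1)^M$, build a feasible assignment $\Psi_\pi(u)$ one answer at a time. Query $\pi_j$ is answered $1$ exactly when $u_j$ is at most the conditional probability of a $1$ given the previous $j-1$ answers. We use two properties.
\begin{enumerate}
\item[(P1)] For fixed $\pi$, the map $\Psi_\pi$ is non-increasing. This follows from Claim~\ref{claim:compare} by induction on $j$.
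\item[(P2)] Suppose that the seeds are independent and uniform, and that each $\pi_k$ is a function of $u_1,\dots,u_{k-1}$. Then, given $u_1,\dots,u_j$, the output has the law of $\omega$ conditioned on the first $j$ answers generated. This follows by downward induction on $j$. For $j=0$ it says that the output has the law of $\omega$.
\end{enumerate}

\paragraph{The hybrids.}
Draw independent uniform $U_1,\dots,U_M$ and walk down $T$. At a node $v$ of depth $j-1$, set $\pi_j:=h_v$, take the branch $\Ind[U_j\le p_v]$, and define
\[
V_j:=\begin{cases}U_j/p_v&\text{if }U_j\le p_v,\\ (U_j-p_v)/(1-p_v)&\text{otherwise.}\end{cases}
\]
On reaching a leaf $\ell$, of depth $L$ say, complete $\pi$ by listing the unused queries in a fixed order. For $0\le j\le L$ let
\[
Y^j:=\Psi_\pi(V_1,\dots,V_j,U_{j+1},\dots,U_M).
\]
Condition on the walk visiting a given node of depth $j$. The seeds of $Y^j$ are then independent and uniform, and each $\pi_k$ is determined by the seeds before position $k$. By (P2),
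\begin{equation}\label{eq:stationary}
\text{given the node visited at depth $j$, the hybrid $Y^j$ has the law of $\omega$.}
\end{equation}
Thus $Y^0$ has the law of $\omega$ and leads to $\ell$, while $Y^L$ has the law of $\omega$ and is independent of $\ell$. Writing $T(\ell)$ for the label of $\ell$, we get $\Cov(F,T)=\E[(T(\ell)-\frac12)(F(Y^0)-F(Y^L))]$. Therefore
\begin{equation}\label{eq:hybrid}
|\Cov(F,T)|\le\sum_v\Pr[v]\cdot\tfrac12\E\big[\,|F(Y^{j-1})-F(Y^j)|\ \big|\ v\big],
\end{equation}
where $j-1$ is the depth of $v$.

\paragraph{One step.}
Condition on visiting $v$, and write $p:=p_v$ and $b:=\Ind[U_j\le p]$. The hybrids $Y^{j-1}$ and $Y^j$ use the same ordering, and their seeds differ only in position $j$. We have $V_j\ge U_j$ if $b=1$, and $V_j\le U_j$ if $b=0$. By (P1),
\[
\tfrac12|F(Y^{j-1})-F(Y^j)|=(b-\tfrac12)\big(F(Y^{j-1})-F(Y^j)\big).
\]
By~\eqref{eq:stationary}, both $F(Y^{j-1})$ and $F(Y^j)$ have mean $\E f$, and the latter is independent of $b$. So the right side has expectation $\Cov(F(Y^{j-1}),b)$.

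Let $\xi$ be the first $j-1$ answers generated in $Y^{j-1}$. It is independent of $U_j$, and by~\eqref{eq:stationary} it is distributed as the answers of a random input to the queries above $v$. In the notation of Claim~\ref{claim:average} and its proof, with $h=h_v$, property (P2) gives
\[
\E\big[F(Y^{j-1})\mid V_1,\dots,V_{j-1},U_j\big]=A_0(\xi)+\Delta(\xi)\,\Ind[U_j\le q(\xi)].
\]
It follows that $\Cov(F(Y^{j-1}),b)=\E[\Delta(\xi)(\min\{p,q(\xi)\}-p\,q(\xi))]$. For all $p,q\in[0,1]$ we have $\min\{p,q\}-pq\le\min\{\sigma(p)^2,\sigma(q)^2\}$. By Claim~\ref{claim:average}, the covariance is therefore at most $\sigma(p)^2I(h_v)$, and also at most $\Var(h_v)I(h_v)$. Substituting into~\eqref{eq:hybrid} proves Theorem~\ref{thm:osss}.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Bounding the minimum in Theorem~\ref{thm:osss} by the geometric mean gives
\begin{equation}\label{eq:geo}
\Cov(f,T)\le\sqrt{\gamma^\star}\,\sum_v\Pr[v]\,\sigma(p_v).
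\end{equation}
We next bound the sum. (Bounds of a similar shape, in terms of size or of rank and depth, arise for weighted decision trees in quantum query complexity~\cite{CMP22}.)

\begin{corollary}\label{cor:lambda}
On a monotone instance, every tree $T$ of size at most $s$ and depth at most $d$ satisfies $\ex(T)\le\sqrt{50\,\Lambda(s,d)\,\gamma^\star}$.
\end{corollary}
\begin{proof}
Let $r:=\log(2d/\log s)\ge1$ and $b:=(\log s)/(2dr)$, so that $b\le\frac12$ and $\log(1/b)\ge r$. The function $\sqrt p\log(1/p)$ increases on $(0,e^{-2}]$ and lies between $0.7$ and $1.1$ on $[e^{-2},\frac12]$. It is therefore at least $\frac12r\sqrt b$ on $[b,\frac12]$. Since $\Ent(p)\ge p\log(1/p)$,
\[
\sigma(p)\le\sqrt b+\frac{2\,\Ent(p)}{r\sqrt b}
\]
for all $p\le\frac12$, and by symmetry for all $p$. By~\eqref{eq:sums}, the sum in~\eqref{eq:geo} is at most $d\sqrt b+2(\log s)/(r\sqrt b)=5\sqrt{\Lambda(s,d)/2}$. Now apply~\eqref{eq:excov}.
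\end{proof}

Fix such a tree $T$, write $\Lambda:=\Lambda(s,d)$, and suppose that $\eps:=\TDE(f,t)-\err(T)$ is positive. Consider the heuristic's tree when it has $j$ leaves. Its error is at least $\err(T)+\eps$. Combining~\eqref{eq:decomp}, Corollary~\ref{cor:lambda} at each leaf, and Jensen's inequality,
\[
\eps^2\le50\Lambda\sum_\ell\Pr[\ell]\,\gamma^\star_\ell.
\]
Some leaf thus has $\Pr[\ell]\gamma_\ell^\star\ge\eps^2/(50\Lambda j)$. So the heuristic does not stop early, and by Fact~\ref{fact:gain}(a) its next split lowers the impurity by at least $\kappa\eps^2/(25\Lambda j)$. Summing over $1\le j<t$ and using~\eqref{eq:sums} gives $\kappa\eps^2\ln t\le25\Lambda$, which proves Theorem~\ref{thm:upper}.\qed

\section{Matching lower bounds: Theorem~\ref{thm:lower}}

The lower bounds of~\cite{BLT20a,BLT20b} use the variables of a majority to draw the heuristic away from a \textsc{Tribes} function. We build on that idea in two steps. First we show that any function whose variables all have small gain can be hidden behind decoys. Then we choose the function to hide: a biased \textsc{Tribes} that accepts with probability $\Theta(\eps)$. Let $\eta:=2^{-10}$.

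\begin{lemma}[Hiding a function]\label{lem:hide}
Let $g$ be an increasing Boolean function of independent bits $x_i$, with $a:=\E g\in(0,0.495]$. Suppose that $\Var(\E[g\mid x_i])\le\gamma_0$ for all $i$. Let $\G$ be strongly concave, and suppose that $\G$ is smooth or that the bits are uniform. Then there is an increasing Boolean function $f$ of $x$ and $\poly(1/a,1/\gamma_0)$ further uniform bits such that:
\begin{enumerate}
\item Every tree $T$ that reads only $x$ has $\err(T)=\eta+(1-2\eta)\Pr[T\ne g]$.
\item $\TDE(f,t)\ge\eta+(1-4\eta)a$ whenever $\log t\le c/\gamma_0$, where $c>0$ depends only on $\G$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Biased \textsc{Tribes}]\label{lem:tribes}
Let $m$ and $R\le4m$ be positive integers, and let $0<a_0\le\frac14$. Put $p:=R/(8m)$ and $w:=\lceil\log(m/a_0)/\log(1/p)\rceil$. There are an increasing Boolean function $g$ of independent bits and a tree $T\le g$ with
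\[
\tfrac12a_0\le\E T\le\E g\le a_0,\qquad\Var(\E[g\mid x_i])\le\frac{8a_0^2}{mR}\quad\text{for all }i.
\]
The tree has depth at most $m+R+w$ and at most $w\binom{m+R-1}{R}$ internal nodes. If $R=4m$ and $m/a_0$ is a power of $2$, the bits are uniform.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemmas~\ref{lem:hide} and~\ref{lem:tribes}]
For (c), let $g$ be the OR of $s-1$ bits with a common bias $p$, chosen so that $\E g=0.495$. It is computed by a tree of size $s$, and we may take $\gamma_0=p\le1/(s-1)$. Lemma~\ref{lem:hide} gives the claim.

For (a) and (b), hide the function of Lemma~\ref{lem:tribes} with $a_0\in[3\eps,6\eps]$. Up to $\log t=\Omega(mR/\eps^2)$, we then have
\[
\TDE(f,t)-\err(T)\ge(1-2\eta)\E T-2\eta\E g\ge(\tfrac12-3\eta)a_0>\eps.
\]
It remains to make $mR$ large while keeping $T$ within the allowed size and depth. Write $u:=\log s$.

For (a), take $m:=\lfloor u/20\rfloor$ and $R:=4m$, and choose $a_0$ so that $m/a_0$ is a power of $2$. Then $w\le\sqrt s+\log m$, the size of $T$ is at most $1+w2^{5m}\le s$, and $mR=\Omega(u^2)$.

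For (b), let $r:=\log(2d/u)\ge1$, so that $\Lambda(s,d)=du/r$. Let $\nu>0$ be a constant that is small in terms of $K$. There are two cases.

{\sl Case 1: $r\le\nu^2u$.} Take $m:=\lfloor\nu d\rfloor$ and $R:=\lfloor\nu^2u/r\rfloor$, so that $mR=\Omega(\Lambda(s,d))$. Since $8m/R\ge4/\nu$, we have $w\le1+(K+1)u/\log(4/\nu)\le u/2$. The depth is therefore at most $(\nu+\nu^2+\frac12)d\le d$. Also $2em/R\le(2e/\nu)\,r2^r\le(2e/\nu)4^r$, so
\[
\log\binom{m+R}{R}\le R\log\frac{2em}{R}\le\nu^2\big(2+\log(2e/\nu)\big)u\le\frac u2.
\]
The size is thus at most $1+u\sqrt s\le s$.

{\sl Case 2: $r>\nu^2u$.} Here $\Lambda(s,d)<d/\nu^2$ and $d>s^{\nu^2}$. Take $R:=1$ and $m:=\lfloor d/w_0\rfloor$, where $w_0:=2+2K/\nu^2$. Again $mR=\Omega(\Lambda(s,d))$. For large $s$ we have $m\ge\sqrt d$, so $w\le2+Ku/\log m\le w_0$. The tree has at most $wm\le d$ internal nodes, so its depth is at most $d$ and its size is at most $d+1\le s$.
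\end{proof}

\subsection{Proof of Lemma~\ref{lem:hide}}

Let $c_1>0$ be a small constant depending on $\G$, let $k$ be the largest power of $4$ that is at most $c_1/\gamma_0$, and put $c:=\eta c_1/8$. Then $\log t\le c/\gamma_0$ implies $\log t\le\eta k/2$. (If $c_1/\gamma_0<1$, take $k=1$. In that case $t=1$, and the comparison of gains below is not needed.)

\paragraph{The construction.}
Put $\lambda:=\eta/(8\sqrt k)$. For $y\in\{\pm1\}^k$, let $\phi(y)$ be $\sum_jy_j$ clipped to the interval $[-4\sqrt k,4\sqrt k]$, and define
\[
F(x,y):=\eta+(1-2\eta)g(x)+\lambda\phi(y)\ \in\ [\tfrac\eta2,1-\tfrac\eta2].
\]
The values of $F$ are multiples of $\lambda$, which is a power of $2$. To make the target Boolean, take $N$ to be a sufficiently large polynomial in $1/a$ and $1/\gamma_0$, and list $\{0,1\}^N$ in order of Hamming weight. Let $f(x,y,z)=1$ exactly when $z$ is among the last $F(x,y)2^N$ points of the list. Then $f$ is increasing and $\E_zf=F$. Since $\E\phi=0$, the first claim follows.

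For fixed $(x,y)$, the function $f$ is $0$ below some Hamming weight and $1$ above it. Each $z_i$ is therefore pivotal with probability $O(1/\sqrt N)$.

\paragraph{The heuristic reads the decoys.}
Let $T'$ be the tree that the heuristic returns. Call a node {\sl quiet} if the path to it queries only $y$-variables, fewer than $k$ of them, and their sum $S$ satisfies $S^2<k$. At a quiet node the mean of $f$ lies in $[\frac\eta2,a+\frac{3\eta}2]\subset[\frac\eta2,\frac12)$. In particular, quiet leaves are labeled $0$.

Consider an unqueried $y_j$ at a quiet node. By Chebyshev's inequality, with probability at least $\frac89$ the other unqueried $y$-variables have a sum of absolute value at most $3\sqrt k$. In that event no clipping occurs, and flipping $y_j$ changes $F$ by $2\lambda$. Hence at this node $I(y_j)\ge\lambda$, and
\[
\gamma(y_j)\ge\frac{\lambda^2}4\ge\frac{\eta^2}{256c_1}\,\gamma_0.
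\]
On the other hand, $\gamma(x_i)\le\gamma_0$ and $\gamma(z_i)\le\gamma_0$. If $c_1$ is small enough, $y_j$ has strictly larger gain than every $x_i$ and $z_i$. This uses Fact~\ref{fact:gain}(a) and (b) if $\G$ is smooth, and Fact~\ref{fact:gain}(c) if the bits are uniform. So every quiet internal node queries a $y$-variable.

Follow a random input until it reaches a leaf or a node that is not quiet. Let $J$ be the number of queries made and $S$ be the sum of the answers. Let $\mathcal E$ be the event that the final node is not quiet; it depends only on $y$. We have $\E S^2=\E J$, since $S^2-J$ is a martingale along the path. Also $\E J\le\log t$, by the entropy bound in~\eqref{eq:sums}. On $\mathcal E$ we have $S^2+J\ge k$, so $\Pr[\mathcal E]\le2(\log t)/k\le\eta$.

\paragraph{The error.}
We can write
\[
\err(T')=\E f-\E[T'(2F-1)]-2\E[T'(f-F)].
\]
The first term is $\eta+(1-2\eta)a$. Since $T'\le\Ind_{\mathcal E}$ and $2F-1\le g$, we have $\E[T'(2F-1)]\le\Pr[\mathcal E]\,a\le\eta a$. Finally, for fixed $(x,y)$, Theorem~\ref{thm:osss} and~\eqref{eq:sums} give $\E_z[T'(f-F)]=\Cov_z(f,T')\le O((\log t)/\sqrt N)\le\eta a/2$. Together these prove the second claim.\qed

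\begin{remark}[Low noise rates]\label{rem:noise}
The proof works with any smaller power of $2$ in place of $\eta$, and $\Pr[f\ne g]=\eta$. For the Gini function, $\gain=4\gamma$, so it gives $c=\Omega(\eta^3)$. Corrupting an $\eta$ fraction of the labels of a biased OR thus forces size $2^{\Omega(\eta^3s)}$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:tribes}}

Let $g$ be the OR of $m$ terms over disjoint variables, each an AND of $w$ bits. The first $w-1$ bits of a term equal $1$ with probability $p$, and the last with probability $a_0/(mp^{w-1})\in[p,1)$. Each term is satisfied with probability $a_0/m$, so $\E g\le a_0$. A bit of bias $q\ge p$ is pivotal with probability at most $a_0/(mq)$. Hence $\Var(\E[g\mid x_i])\le a_0^2/(m^2q)\le8a_0^2/(mR)$. If $p=\frac12$ and $m/a_0$ is a power of $2$, all biases equal $\frac12$.

The tree $T$ reads the terms in order, leaving each at its first $0$. It outputs $1$ on finding a satisfied term. It outputs $0$ once the terms run out, or once the failed terms have shown at least $R$ ones in total. Clearly $T\le g$, and the depth is at most $m+R+w$. When term $j+1$ is begun, the history consists of $j$ nonnegative integers with sum less than $R$. The number of internal nodes is therefore at most $w\sum_{j=0}^{m-1}\binom{j+R-1}{R-1}=w\binom{m+R-1}{R}$.

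Fix a term. The probability that an earlier one is satisfied is at most $a_0\le\frac14$. The expected number of ones shown by failed terms is at most $mp/(1-p)\le R/4$. By Markov's inequality, the fixed term is begun with probability at least $\frac12$, and this event is independent of its bits. Summing over the terms gives $\E T\ge a_0/2$.\qed

\section{The gain ratio: Theorem~\ref{thm:ratio}}

Call a query {\sl admissible} if $q=\Pr[h=1]\in[\alpha,1-\alpha]$. Let $\rho$ be the largest value of $\gain(h)/\Ent(q)$ over admissible queries, or $0$ if there are none. The following counterpart of Corollary~\ref{cor:lambda} does not involve the depth.

\begin{lemma}\label{lem:ratio}
On a monotone instance, every tree $T$ of size at most $s$ satisfies $\ex(T)\le\sqrt{\rho/\kappa}\,\log s+2s\alpha$.
\end{lemma}
\begin{proof}
We first show that for all $p,q\in(0,1)$,
\begin{equation}\label{eq:pq}
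\min\{\sigma(p)^2,\sigma(q)^2\}\cdot\frac{\sqrt{\Ent(q)}}{\sigma(q)}\le\frac{\Ent(p)}{\sqrt2}.
\end{equation}
By symmetry, assume $p,q\le\frac12$. If $q\le p$, the left side is $\sigma(q)\sqrt{\Ent(q)}\le\Ent(q)/2\le\Ent(p)/2$. If $q>p$, concavity gives $\Ent(q)/\sigma(q)^2\le2\Ent(q)/q\le2\Ent(p)/p\le2\Ent(p)/\sigma(p)^2$. The left side is then at most $\sigma(p)\sqrt{2\Ent(p)}\le\Ent(p)/\sqrt2$.

Now apply Theorem~\ref{thm:osss}. A node whose query is not admissible contributes at most $\Var(h_v)\le\alpha$. If $h_v$ is admissible and $q=\Pr[h_v=1]$, Fact~\ref{fact:gain}(a) gives $I(h_v)\le\sqrt{\rho\,\Ent(q)/(2\kappa)}/\sigma(q)$. By~\eqref{eq:pq}, such a node contributes at most $\frac12\sqrt{\rho/\kappa}\,\Pr[v]\,\Ent(p_v)$. The lemma follows from~\eqref{eq:sums} and~\eqref{eq:excov}.
\end{proof}

The harmonic sum in the proof of Theorem~\ref{thm:upper} no longer suffices, since a lopsided split can have a large ratio and a tiny gain. However, such a split also leaves most of the mass in one piece. We use this by assigning each split a duration and cutting the tree at a random time.

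\begin{lemma}[Random truncation]\label{lem:clock}
Let $T$ be a decision tree, $t\ge2$, $\lambda\in(0,1]$, and $\eps'\ge0$. Let $T^\circ$ be a tree with unlabeled leaves, each of whose internal nodes $v$ has a duration $c_v>0$ and a budget $b_v\ge0$ with
\[
\text{(i)}\quad p_v^{1-\lambda}+(1-p_v)^{1-\lambda}\le4^{\lambda c_v},\qquad\qquad\text{(ii)}\quad\ex_v(T)\le\eps'+b_v/c_v.
\]
Suppose also that (iii) $\ex_\ell(T)\le\eps'$ at every leaf $\ell$ of $T^\circ$ with $\Pr[\ell]\ge t^{-1/2}$. Then
\[
\err(T^\circ_f)-\err(T)\le\eps'+\frac8{\log t}\sum_v\Pr[v]\,b_v+t^{-\lambda/4}.
\]
\end{lemma}
\begin{proof}
Let $\tau(v)$ be the total duration of the proper ancestors of $v$. Put $D:=(\log t)/8$ and draw $\theta$ uniformly from $[0,D]$. Cut each path of $T^\circ$ at its first internal node $v$ with $\tau(v)+c_v>\theta$, if there is one, making that node a leaf. Cutting cannot lower the error. By~\eqref{eq:decomp}, it suffices to bound the expectation of $\sum\Pr[\ell]\,(\ex_\ell(T)-\eps')$ over the leaves of the cut tree.

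An internal node $v$ becomes a leaf only if $\tau(v)\le\theta<\tau(v)+c_v$, which has probability at most $c_v/D$. By (ii), these nodes contribute at most $\sum_v\Pr[v]b_v/D$.

An original leaf $\ell$ survives only if $\tau(\ell)\le D$. By (iii), its contribution is positive only if $\Pr[\ell]<t^{-1/2}$, and it is always at most $\Pr[\ell]$. By (i) and induction on the tree, $\sum_\ell\Pr[\ell]^{1-\lambda}4^{-\lambda\tau(\ell)}\le1$. So the leaves in question have total probability at most $(t^{-1/2}4^D)^\lambda=t^{-\lambda/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Fix a tree $T$ of size at most $s$, and put $A:=(\log s)^2/(\kappa\eps)$, so that $\log t\ge CA/\eps$. Since $\kappa\le2$, we have $\alpha\le s^{-\sqrt{C/2}/\eps}$. For large $C$ it follows that $2s\alpha\le\eps/8$ and $\alpha^{1/4}\le\eps/4$. Lemma~\ref{lem:ratio} and the inequality $x\le\eps/4+x^2/\eps$ give, at every node $v$ of the heuristic's tree,
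\begin{equation}\label{eq:local}
\ex_v(T)\le\tfrac38\eps+A\rho_v.
\end{equation}

If the heuristic makes $t-1$ splits, one of them lowers the impurity by at most $1/(t-1)\le2/t$. Let $T^\circ$ be the tree just before that split. Since $\Ent(\alpha)\ge2\alpha$, every leaf of $T^\circ$ has $\Pr[\ell]\rho_\ell\le1/(\alpha t)$. If the heuristic stops early, its final tree has the same property, and we let $T^\circ$ be that tree.

Apply Lemma~\ref{lem:clock} with $\lambda:=1/\sqrt{\log t}$, $\eps':=\eps/2$, $c_v:=\Ent(p_v)$, and $b_v:=A\gain_v(h_v)$. For $x\in[\alpha,1]$ we have $\lambda\log(1/x)\le1$, and so $x^{-\lambda}\le1+\lambda\log(1/x)$. The left side of (i) is thus at most $1+\lambda\Ent(p_v)$, which gives (i). The query $h_v$ maximizes the ratio at $v$, so $b_v/c_v=A\rho_v$, and (ii) follows from~\eqref{eq:local}. A leaf with $\Pr[\ell]\ge t^{-1/2}$ has $\rho_\ell\le1/(\alpha\sqrt t)\le1/\log t$, so (iii) follows from~\eqref{eq:local} as well. By~\eqref{eq:sums},
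\[
\err(T^\circ_f)-\err(T)\le\frac\eps2+\frac{8A}{\log t}+\alpha^{1/4}\le\eps.
\]
The remaining splits do not increase the error.
\end{proof}

\section{Very small error: Theorem~\ref{thm:small}}

Write $\beta:=1/d\le\frac12$. The improvement over $1/\eps^2$ has two sources. When the mean of $f$ is far from $\frac12$, a tree of bounded depth can beat the best constant only if some query has a comparatively large gain. When the mean is close to $\frac12$, we can measure progress with a potential that is more sharply curved there.

\begin{lemma}\label{lem:far}
On a monotone instance, let $T$ have size at most $s$ and depth at most $d$, and suppose that $\zeta:=\ex(T)/(2s)>0$. With $\delta:=|\E f-\frac12|$, we have $\gamma^\star\ge\max\{\zeta^2,\ \zeta^{2-\beta}\delta^\beta\}/d^2$.
\end{lemma}
\begin{proof}
Negating all features and complementing the labels if necessary, assume $\E f\le\frac12$. Then $\ex(T)=\E[(2f-1)T]$, so the box $B$ of some leaf has $\E[(f-\frac12)\Ind_B]\ge\zeta$. Let $U\supseteq B$ be the conjunction of the queries answered $1$ on the path to this leaf, and let $a:=\Pr[U]$. Within the box $U$ the event $B$ is decreasing, so $\E[f\mid U]\ge\E[f\mid B]>\frac12$. Hence $\E[(f-\frac12)\Ind_U]\ge\zeta$, that is, $\Cov(f,\Ind_U)\ge\zeta+\delta a$. In particular the conjunction is not empty.

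By the FKG property, $a$ is at least the product of the probabilities of the at most $d$ queries in $U$. One of them thus has probability $q\le a^\beta$. Compute $\Ind_U$ by a tree that asks this query first and stops at the first $0$. Its root has $\sigma(p_v)\le\sqrt q$, and its other internal nodes have $\Pr[v]\le q$. By~\eqref{eq:geo},
\[
\zeta+\delta a\le d\sqrt{\gamma^\star}\,a^{\beta/2}.
\]
The left side is at least $\zeta a^{\beta/2}$, and also at least $\zeta^{1-\beta/2}(\delta a)^{\beta/2}$. This gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For the lower bound, apply Lemma~\ref{lem:hide} to the AND of $d$ bits of bias $a^\beta$, where $a:=3\eps$. This function has a tree of depth $d$ and size $d+1\le s$, and we may take $\gamma_0=a^{2-\beta}$.

For the upper bound, fix $T$ of size at most $s$ and depth at most $d$. Let $\psi(m):=|m-\frac12|^{2-\beta}$. This function is convex and continuously differentiable, with $\psi''(m)\ge\frac34|m-\frac12|^{-\beta}$ for $m\ne\frac12$. At an internal node $v$ of the heuristic's tree, define
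\[
P_v:=\gain_v(h_v)+\big(\E_v\psi(\E_v[f\mid h_v])-\psi(\E_vf)\big).
\]
Both summands are nonnegative, and $\sum_v\Pr[v]P_v\le2$ by telescoping. Suppose that $\ex_v(T)>0$. Take $\zeta$ and $\delta$ as in Lemma~\ref{lem:far} at $v$, and write $\sigma:=\sigma(p_v)$. We claim that
\begin{equation}\label{eq:progress}
P_v\ge\Omega\big(\sigma\,\zeta^{2-\beta}/d^2\big).
\end{equation}
Since $h_v$ maximizes the gain at $v$, we have $\gain_v(h_v)\ge2\kappa\gamma_v^\star$. If $\delta>\frac14$, Lemma~\ref{lem:far} now gives the claim. Otherwise Fact~\ref{fact:gain}(b) shows that $\gamma:=\gamma_v(h_v)$ is $\Omega(\gamma_v^\star)$. The means of $f$ at the two children are within $\delta+\sqrt\gamma/\sigma\le2\max\{\delta,\sqrt\gamma\}/\sigma$ of $\frac12$. By the bound on $\psi''$, the second summand of $P_v$ is at least
\[
\tfrac38\,\gamma\,\Big(\frac{\sigma}{2\max\{\delta,\sqrt\gamma\}}\Big)^\beta\ge\tfrac14\,\sigma\min\{\gamma/\delta^\beta,\ \gamma^{1-\beta/2}\}.
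\]
The two bounds of Lemma~\ref{lem:far} handle the two terms of the minimum, proving~\eqref{eq:progress}.

Let $T^\circ$ be the heuristic's tree just before a split that lowers the impurity by at most $2/t$, or its final tree if it stops early. Apply Lemma~\ref{lem:clock} with $\lambda:=\frac12$, $\eps':=\eps/2$, $c_v:=2\sigma(p_v)$, and $b_v:=C_1s^2d^2\eps^{\beta-1}P_v$ for a large constant $C_1$. Condition (i) holds because $\sqrt p+\sqrt{1-p}=\sqrt{1+2\sigma(p)}\le4^{\sigma(p)}$. Condition (ii) is trivial if $\ex_v(T)\le\eps/2$, and follows from~\eqref{eq:progress} otherwise. Now let $\log t\ge C_2s^2d^2\eps^{\beta-2}$ for a large constant $C_2$. A leaf with $\Pr[\ell]\ge t^{-1/2}$ has $\gamma^\star_\ell\le1/(\kappa\sqrt t)$, so $\ex_\ell(T)\le2sd\sqrt{\gamma_\ell^\star}\le\eps/2$ by Lemma~\ref{lem:far}. This is (iii). The excess error is therefore at most $\eps/2+16C_1\eps/C_2+t^{-1/8}\le\eps$.

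For the last assertion, fix $K$ and note that $1\le\Lambda(s,d)\le s^2$. If $\eps\ge s^{-K}$, then $\eps^{1/d}\ge2^{-K}$, and $s\to\infty$ with $Q$. Theorems~\ref{thm:upper} and~\ref{thm:lower}(b) then give $\log t^\star=\Theta_K(Q)$. If $\eps<s^{-K}$, then $s\le Q^{1/K}$, and the bounds just proved give $\log t^\star=Q^{1+O(1/K)}$ for large $Q$. Since $K$ is arbitrary, the assertion follows.
\end{proof}

\section{Revisiting the realizable setting: Theorem~\ref{thm:realizable}}

In the realizable setting the small tree has to account for the decoys as well. We use many blocks of decoys, of which any one input needs at most one. The way in which we keep the selection of a block monotone is familiar from lower bounds for monotonicity testing~\cite{CWX17}.

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
Let $k:=\lfloor\frac12\log s\rfloor$, and let $m=2^w$ be the largest power of $2$ with $(w+1)^m\le\sqrt s$. Then $m=\Theta(\log s/\log\log\log s)$. Take $m$ ANDs of width $w$ over disjoint $x$-variables. Divide these terms into $G$ equal groups, where $G$ is the largest power of $2$ below $c_1m/\sqrt k$ for a small constant $c_1$. Give group $i$ its own block $y^{(i)}\in\{\pm1\}^k$, and define
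\[
f(x,y):=\begin{cases}
0&\text{if no term is satisfied,}\\
\Ind\big[\sum_jy^{(i)}_j\ge0\big]&\text{if exactly one term is satisfied, and it is in group $i$,}\\
1&\text{if at least two terms are satisfied.}
\end{cases}
\]
This function is increasing. Evaluating all of the terms and then at most one block gives a tree of size at most $(w+1)^m2^k\le s$.

Consider a node of the heuristic's tree with no $x$-query above it. Let $J_i$ be the number of variables of block $i$ queried so far, and $S_i$ be their sum. Every $x$-variable has $I\le2/m$ at this node. Suppose that $S_i^2+2J_i\le k$ for some $i$. By the standard estimate for binomial probabilities near the mean, an unqueried variable of block $i$ is pivotal for its majority with probability $\Omega(1/\sqrt k)$. This block is selected with probability $(1-1/m)^{m-1}/G\ge1/(eG)$. The variable therefore has $I=\Omega(1/(G\sqrt k))$, which exceeds $2/m$ if $c_1$ is small. By Fact~\ref{fact:gain}(c), the node can query an $x$-variable only if $\sum_i(S_i^2+2J_i)>Gk$.

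Follow a random input until it reaches a leaf or an $x$-query. As in the proof of Lemma~\ref{lem:hide}, $\E\sum_iS_i^2=\E\sum_iJ_i\le\log t$. If $\log t\le Gk/15$, Markov's inequality shows that with probability at least $\frac45$ the input reaches a leaf without any $x$-query. At such a leaf, the first and third cases in the definition of $f$ have probabilities $1/e+o(1)$ and $1-2/e+o(1)$. Both are at least $\frac14$ for large $s$, so the error is at least $\frac45\cdot\frac14=0.2$. Finally, $Gk=\Omega(m\sqrt k)=\Omega((\log s)^{3/2}/\log\log\log s)$.
\end{proof}

\section{Conclusion}

For monotone targets and $\eps\ge1/\poly(s)$, we have found the worst-case size of the tree that the top-down heuristics need, up to a constant factor in the exponent. Positive dependence among the features does not change the answer. The depth of the competing tree changes it from quasipolynomial to exponential under purity gain, and does not change it under gain ratio. We close with three questions.
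\begin{enumerate}
\item {\sl Constant factors for tiny $\eps$.} When $\eps$ is superpolynomially small in $s$, Theorem~\ref{thm:small} determines $\log t^\star$ only up to a factor of $\poly(s)$. What is the exact order there?
\item {\sl Finite samples.} Our results assume exact expectations. How many examples does $\BRD$ need, and is there an analogue of the sample-efficient heuristics of~\cite{BGLT20a}?
\item {\sl Negative dependence.} Arbitrary negative correlations bring parity back. Does a version of Theorem~\ref{thm:osss} survive when they are weak?
\end{enumerate}

\end{document}
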